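\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Bin}{Bin}

\title{Reconstructing an arbitrary point set in $\R^d$\\ from random distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pairwise distances of a finite set $V\subset\R^d$ are revealed in a random order. When do they determine $V$ up to isometry? We answer this in every fixed dimension, without assuming genericity or general position.

Let $m$ be the least number of points of $V$ that a hyperplane can miss. If $m\to\infty$, then with high probability $V$ is determined at the very moment when each point lies in the affine span of the points at known distance from it. In particular, $(\log m)/m$ is a sharp threshold. The reconstruction takes polynomial time, and the same algorithm recovers almost all of any $n$-point set from $O(n)$ random distances. We also show that in high dimensions some point sets need almost twice as many distances as generic rigidity predicts before a linear proportion can be reconstructed.
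\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ labelled points in $\R^d$, and let $G$ be the graph on $V$ whose edges are the pairs at known distance. A \emph{realisation} is a map from $V$ to a Euclidean space that gives every edge its correct length. A set $U\subseteq V$ is \emph{reconstructible} if every realisation in $\R^d$ preserves all distances within $U$. It is \emph{universally reconstructible} if the same is true of realisations in all dimensions. We study these properties when $d$ is fixed and $G$ is the binomial random graph $\cG(n,p)$.

On the line, Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} found the sharp threshold for reconstructing $V$, together with a hitting time and an efficient algorithm. They also observed that for $d\ge2$ no non-trivial bound on $p$ in terms of $n$ can work: if just two points lie off some hyperplane, then the distance between those two must be revealed. Work in higher dimensions has therefore either given up some of the points~\cite{BPPRS,BT} or restricted the point set. The closest result to ours is the following.

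\begin{theorem}[Benjamini and Tzalik~\cite{BT}]\label{thm:BT}
Fix $0<\tau<1$ and $C>1/(1-\tau)$. Suppose that every set of more than $\tau n$ points of $V$ affinely spans $\R^d$. If $G\sim\cG(n,C\log n/n)$, then $V$ is reconstructible with high probability (whp).
\end{theorem}

We show that the problem has a precise answer for all point sets, once $n$ is replaced by the right parameter. Let $m(V)$ be the least number of points whose deletion lowers the dimension of the affine hull $\aff V$. If $V$ spans $\R^d$, this is the least number of points missed by a hyperplane. In the next two theorems, probabilities tend to $1$ as $m(V)\to\infty$, however large $n$ may be.

\begin{theorem}\label{thm:threshold}
Let $V\subset\R^d$ be finite, let $m=m(V)$, and let $G\sim\cG(n,p)$. Then the following hold whp.
\begin{enumerate}[label=\alph*.]
\item If $p\le\frac{\log m-\omega(1)}{m}$, then $V$ is not reconstructible.
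\item If $p\ge\frac{\log m+d\log\log m+\omega(1)}{m}$, then $V$ is universally reconstructible.
\end{enumerate}
\end{theorem}

This is a consequence of our main result, which locates the exact moment of reconstruction. Call a point $x$ \emph{anchored} if it lies in $\aff N(x)$, the affine span of its neighbours in $G$. If $x$ is not anchored, then it can be reflected in a hyperplane that contains its neighbours. This turns out to be the last obstruction to disappear.

\begin{theorem}\label{thm:hitting}
Let $V\subset\R^d$ be finite with $m(V)\to\infty$, and reveal its pairwise distances one at a time in a uniformly random order. Then whp the following three properties first hold at the same step.
\begin{itemize}
\item Every point is anchored.
\item $V$ is reconstructible.
\item $V$ is universally reconstructible.
\end{itemize}
\end{theorem}

For points in general position, being anchored means having degree at least $d+1$. So Theorem~\ref{thm:hitting} contains the hitting time for generic global rigidity of Lew, Nevo, Peled and Raz~\cite{LNPR}, and such sets show that the bound in Theorem~\ref{thm:threshold}b is attained. For $d\ge2$, the bound in part~a is attained when $m\le\sqrt n$ and the other $n-m$ points are in general position inside a hyperplane. The condition $m\to\infty$ is needed. If four points lie off a hyperplane, then with probability $1/5$ the first two edges among them are disjoint, and either pair can then be reflected.

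As is usual in rigidity theory, we do not require realisations to be injective, which only strengthens our positive results. The convention in~\cite{GIMPS} is different. There a reflection is forbidden if it lands on another point of $V$, and this can make $V$ reconstructible earlier.

The proofs rest on a result for sparse graphs, in which the points may even be chosen after the graph.

\begin{theorem}\label{thm:sparse}
For all $d$ and $\varepsilon>0$ there is a constant $C$ such that $G\sim\cG(n,C/n)$ has the following property whp. However its vertices are placed at $n$ points of $\R^d$, some $(1-\varepsilon)n$ of them form a universally reconstructible set.
\end{theorem}

For ordinary reconstructibility, this was proved on the line by Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS}, and for a set in $\R^d$ fixed in advance by Benjamini and Tzalik~\cite{BT}. Those arguments give no efficient algorithm, and~\cite{MNPS} asks for one when the points are chosen after the graph. Universal reconstructibility is exactly what semidefinite programming needs~\cite{SY}, and our proofs are stable enough to give the following.

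\begin{theorem}\label{thm:alg}
Fix $d$, and suppose that the coordinates of $V$ are integers of absolute value at most $R$. There is an algorithm which takes $R$, $G$ and the known squared distances, runs in time polynomial in $n$ and $\log R$, and outputs further squared distances, all of them correct. Whp it finds every distance at the hitting time of Theorem~\ref{thm:hitting}. In the setting of Theorem~\ref{thm:sparse}, whp it finds every distance within a set of $(1-\varepsilon)n$ points.
\end{theorem}

The last question is when a linear proportion of the points first becomes reconstructible. On the line, it was conjectured in~\cite{GIMPS} that $p=(1+\varepsilon)/n$ suffices for every point set, just as it does for generic ones. This is now a theorem; see Portier~\cite{Portier} and Zakharov~\cite{Zakharov}. For generic sets in $\R^d$, Peled~\cite{Peled} located the rigidity transition at $p=c_d/n$, where $c_d<2d$ is the $d$-orientability threshold. Above it, all distances within a set of linear size are determined up to finitely many possibilities. One might expect that no point set is harder than a generic one. In high dimensions this is false.

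\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$ and all sufficiently large $d$, there are $n$-point sets $V\subset\R^d$ such that, for $p\le(4-\varepsilon)d/n$, whp every reconstructible set has size $O(\log n)$. Indeed, every larger set contains two points whose distance takes infinitely many values among the injective realisations in $\R^d$.
\end{theorem}

We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}, and Theorems~\ref{thm:threshold} and~\ref{thm:hitting} in Section~\ref{sec:hitting}. The algorithm is given in Section~\ref{sec:alg} and the construction for Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:open} lists some questions that remain. Implied constants may depend on $d$.

\section{Reconstructing almost all of the points}\label{sec:sparse}

The aim of this section is to show that an expander universally reconstructs almost all of any point set. Spectral arguments of this kind are known in matrix completion~\cite{BJ}, but they need the data to be incoherent, that is, evenly spread. An arbitrary point set may instead have clusters at many scales. We deal with this by a projective change of coordinates, under which the equations that we use keep their form. We then play a second moment of the error against a fourth moment.

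Given a map $q$ from $V$ to a Euclidean space, write
\[
e_{xy}=|q(x)-q(y)|^2-|x-y|^2 .
\]
Thus $q$ is a realisation if and only if $e_{xy}=0$ on all edges.

\subsection{Anchored points and rescaling}

For real numbers $\mu_y$ with $\sum_y\mu_y=0$, expanding the squares gives
\begin{equation}\label{eq:identity}
\Big|\sum_y\mu_yq(y)\Big|^2-\Big|\sum_y\mu_y\,y\Big|^2=-\frac12\sum_{y,z}\mu_y\mu_ze_{yz}.
\end{equation}
We say that $x$ is \emph{anchored to $U$} if $x\in\aff(N(x)\cap U)$.

\begin{lemma}\label{lem:anchor}
If $U$ is universally reconstructible, then so is the set obtained by adding all points anchored to $U$.
\end{lemma}

\begin{proof}
Let $q$ be a realisation, and write an added point as an affine combination $x=\sum_y\lambda^x_y\,y$ of its neighbours in $U$. Applying \eqref{eq:identity} to the coefficients of $x-\sum_y\lambda^x_y\,y$ shows that $q(x)=\sum_y\lambda^x_yq(y)$. For $x\in U$ the same holds with the trivial combination. Now \eqref{eq:identity} with $\mu=\lambda^x-\lambda^z$ gives $e_{xz}=0$ for any two points of the enlarged set.
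\end{proof}

The change of coordinates is an approximate form of the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}. We include the short proof, since Section~\ref{sec:alg} uses it.

\begin{lemma}\label{lem:rescale}
Let $v_1,\dots,v_{rt}$ be a union of $t$ bases of $\R^r$. There is an invertible matrix $L$ such that the unit vectors $a_i=Lv_i/|Lv_i|$ satisfy $\sum_ia_ia_i^T\succeq\frac t2I$.
\end{lemma}

\begin{proof}
For $\det L=1$, put $f(L)=\sum_i\log|Lv_i|$. By Hadamard's inequality, $f(L)$ is at least the sum of $\log|\det|$ over the $t$ bases. Start with $L=I$. If the conclusion fails, choose a unit vector $u$ with $\sum_i\ip{a_i}{u}^2<t/2$. Compose $L$ with the map that stretches $u$ by a factor $\sqrt2$ and fixes $u^\perp$, and multiply by $2^{-1/(2r)}$ to restore the determinant. This changes $f$ by
\[
\frac12\sum_i\log\big(1+\ip{a_i}{u}^2\big)-\frac t2\log2\le\frac t4-\frac t2\log 2<-0.09t .
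\]
As $f$ is bounded below, the process stops.
\end{proof}

\subsection{Reconstructing from an expander}

A graph is an \emph{$(n,p,\eta)$-expander} if it has at most $n$ vertices, its maximum degree is at most $2pn$, and its adjacency matrix $A$ satisfies $\|A-pJ\|\le\eta pn$. Here $J$ is the all-ones matrix and the norm is the operator norm. This property passes to induced subgraphs. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $0<\kappa\le1$ and $\eta\le\kappa^2/100$, and put $D=pn$. Consider an $(n,p,\eta)$-expander with unit vectors $a_x\in\R^r$ at its vertices, such that $\sum_{y\in N(x)}a_ya_y^T\succeq\kappa DI$ for every vertex $x$. Let
\begin{equation}\label{eq:form}
\Delta_{xy}=\ip{w_x}{w_y}+\ip{b_x}{a_y}+\ip{a_x}{b_y},
\end{equation}
where $b_x\in\R^r$ and the $w_x$ lie in any Euclidean space. If $\Delta_{xx}=0$ for all $x$ and $|\Delta_{xy}|\le\zeta$ on all edges, then $|\Delta_{xy}|\le16\sqrt n\,\zeta/\kappa$ for all $x$ and $y$.
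\end{lemma}

\begin{proof}
We begin with two normalisations which do not alter $\Delta$. First choose a linear map $P$ minimising $\sum_x|w_x-Pa_x|^2$. Replace $w_x$ by $w'_x=w_x-Pa_x$ and $b_x$ by $b_x+P^Tw'_x+\frac12P^TPa_x$. By minimality, we now have $\sum_xa_x\otimes w_x=0$. Next replace $b_x$ by $b_x+Qa_x$, where $Q$ is the antisymmetric matrix minimising $\sum_x|b_x+Qa_x|^2$. After this, $S=\sum_xb_x\otimes a_x$ is symmetric.

Write $\xi=A-pJ$ and $\beta^2=\sum_x|b_x|^2$, and let $\|w\|_4=(\sum_x|w_x|^4)^{1/4}$. Since $\Delta_{xx}=0$, we have
\begin{equation}\label{eq:diag}
|w_x|^2=-2\ip{a_x}{b_x}\le2|b_x|,\qquad\text{and so}\qquad\|w\|_4^2\le2\beta .
\end{equation}
Consider
\[
\Sigma=\sum_x\sum_{y\in N(x)}\ip{b_x}{a_y}\Delta_{xy}.
\]
By Cauchy--Schwarz, $\Sigma\le2D\zeta\sqrt n\,\beta$. For a lower bound, we treat the three terms of \eqref{eq:form} separately.

The term $\ip{b_x}{a_y}$ contributes $\sum_x\sum_{y\in N(x)}\ip{b_x}{a_y}^2\ge\kappa D\beta^2$.

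The term $\ip{a_x}{b_y}$ contributes
\[
\sum_{x,y}A_{xy}\ip{b_x\otimes a_x}{a_y\otimes b_y}\ge p\ip{S}{S^T}-\|\xi\|\beta^2\ge-\eta D\beta^2 ,
\]
because $S$ is symmetric.

The term $\ip{w_x}{w_y}$ contributes $\sum_x\ip{b_x\otimes w_x}{z_x}$, where
\[
z_x=\sum_{y\in N(x)}a_y\otimes w_y=\sum_y\xi_{xy}\,a_y\otimes w_y
\]
by the first normalisation. The norm of $\xi$ is at most $\eta D$ on $\ell_2$ and at most $3D$ on $\ell_\infty$. By the Riesz--Thorin theorem, it is at most $\sqrt{3\eta}\,D$ on $\ell_4$. The same bound holds for vector-valued functions, as one sees by taking inner products with a standard Gaussian vector and averaging fourth powers. Hence $\|z\|_4\le\sqrt{3\eta}\,D\|w\|_4$. By H\"older's inequality and \eqref{eq:diag}, this contribution has absolute value at most
\[
\beta\,\|w\|_4\,\|z\|_4\le2\sqrt{3\eta}\,D\beta^2 .
\]

Altogether $\Sigma\ge(\kappa-\eta-2\sqrt{3\eta})D\beta^2\ge\kappa D\beta^2/2$, and so $\beta\le4\sqrt n\,\zeta/\kappa$. Finally, \eqref{eq:form} and \eqref{eq:diag} give $|\Delta_{xy}|\le4\beta$.
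\end{proof}

\begin{lemma}\label{lem:expander}
For every $0<\delta<1$ there is $\eta\in(0,\delta]$ with the following property. If $W\subset\R^d$ satisfies $m(W)\ge\delta n$, and its graph of known distances is an $(n,p,\eta)$-expander, then all but at most $\delta n$ points of $W$ form a universally reconstructible set.
\end{lemma}

\begin{proof}
Put $\kappa=\delta/(6(d+1))$, $\eta=\kappa^2/100$ and $D=pn$. Let $r=\dim\aff W+1$, and choose $r-1$ of the coordinates that parametrise $\aff W$. Let $\hat x\in\R^r$ consist of these coordinates of $x$ together with a $1$. The affine functions on $\aff W$ are then the linear functions of $\hat x$.

Deleting fewer than $\delta n$ points does not change $\aff W$, so we can greedily choose $t=\lceil\delta n/r\rceil$ disjoint affine bases of $W$. Let $W'$ be their union. Lemma~\ref{lem:rescale} gives unit vectors $a_x=s_xL\hat x$ for $x\in W'$, with $s_x>0$, such that $M=\sum_{x\in W'}a_xa_x^T$ satisfies $pM\succeq3\kappa DI$.

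We next discard the points with unrepresentative neighbourhoods. For $x\in W$, let $M_x=\sum_{y\in N(x)\cap W'}a_ya_y^T$. Applying $A-pJ$ to each matrix entry gives
\[
\sum_x\|M_x-pM\|_F^2\le\eta^2D^2n .
\]
So the set $B_0$ of points with $\|M_x-pM\|_F>\kappa D$ has size $s\le(\eta/\kappa)^2n$. Starting from $B_0$, repeatedly add a point with more than $\kappa D$ neighbours in the current set, and let $B$ be the final set. If $s>0$ and the size ever reached $2s$, then that set would span more than $s\kappa D$ edges. This would give $2s\kappa D<p(2s)^2+2s\eta D$, that is, $\kappa<2s/n+\eta$, which is false. Hence $|B|\le2s\le\delta n$.

Let $U=W'\setminus B$. Every $x\in W\setminus B$ satisfies
\begin{equation}\label{eq:local}
\sum_{y\in N(x)\cap U}a_ya_y^T\succeq M_x-\kappa DI\succeq pM-2\kappa DI\succeq\kappa DI .
\end{equation}
For any map $q$, we have
\[
-\tfrac12e_{xy}=\ip{q(x)}{q(y)}+h_x(y)+h_y(x),\qquad\text{where }h_x(y)=\tfrac12\big(|x|^2-|q(x)|^2-\ip xy\big).
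\]
Each $h_x$ is an affine function, and so $h_x(y)=\ip{c_x}{L\hat y}$ for some $c_x\in\R^r$. Therefore $\Delta_{xy}=-\frac12s_xs_ye_{xy}$ has the form \eqref{eq:form}, with $w_x=s_xq(x)$ and $b_x=s_xc_x$. Lemma~\ref{lem:key}, applied to the graph induced on $U$ with $\zeta=0$, shows that $U$ is universally reconstructible. By \eqref{eq:local}, the neighbours in $U$ of any $x\in W\setminus B$ span $\aff W$. So $x$ is anchored to $U$, and Lemma~\ref{lem:anchor} finishes the proof.
\end{proof}

The next lemma is standard. It is obtained by deleting the vertices of degree more than $2C$ and applying \cite[Thm.~1.1]{LLV}, which bounds $\|A-pJ\|$ on the remaining vertices by $O(\sqrt C)$. See also~\cite{FO}.

\begin{lemma}\label{lem:random}
For every $\eta>0$ and every sufficiently large constant $C$, whp $\cG(n,C/n)$ has an induced subgraph on at least $(1-\eta)n$ vertices that is an $(n,C/n,\eta)$-expander.
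\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $\varepsilon<1$. Let $\delta=\varepsilon/(d+3)$, take $\eta$ from Lemma~\ref{lem:expander}, and let $W$ be the vertex set given by Lemma~\ref{lem:random}. Now place the points. While $m(W)<\delta n$, delete fewer than $\delta n$ points from $W$ so as to lower its dimension. This happens at most $d+1$ times, after which Lemma~\ref{lem:expander} applies. In total we lose at most $\eta n+(d+2)\delta n\le\varepsilon n$ points.
\end{proof}

\section{Hitting time for the whole set}\label{sec:hitting}

Throughout this section, $m=m(V)$ and $r=\dim\aff V+1$. A \emph{hyperplane} means a hyperplane of $\aff V$ that is spanned by points of $V$. Let $m_x$ be the least number of points missed by a hyperplane that misses $x$, so that $m_x\ge m$.

Since $n$ may be far larger than $m$, we cannot take union bounds over all points or all hyperplanes. The first two lemmas get around this. They are in the spirit of Karger's work on sampling from matroids~\cite{Karger}.

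\begin{lemma}\label{lem:count}
For every integer $k\ge1$, at most $r(k+1)$ points satisfy $m_x\le k$, and at most $(r(k+1))^d$ hyperplanes miss at most $k$ points.
\end{lemma}

\begin{proof}
For $i=1,\dots,k+1$, let $B_i$ be a maximal affinely independent subset of $V\setminus(B_1\cup\dots\cup B_{i-1})$. Let $T$ be the union of these sets, so $|T|\le r(k+1)$. A hyperplane $H$ that misses at most $k$ points contains some $B_i$, and $V\setminus T\subseteq\aff B_i$. Thus every point missed by $H$ lies in $T$, and $H$ is spanned by $r-1\le d$ points of $T$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $x\in V$ and $S\subseteq V$, and suppose that every hyperplane that misses $x$ also misses at least $k$ points of $S$. Let $S'$ contain each point of $S$ independently with probability at least $p$, where $p\le1/2$. Then
\[
\bP(x\notin\aff S')\le\bP(\Bin(k,p)\le d)=O\big((1+pk)^de^{-pk}\big).
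\]
\end{lemma}

\begin{proof}
Test points of $S$ one at a time for membership of $S'$, always choosing a point outside the affine span $F$ of the members found so far. While $x\notin F$, some hyperplane contains $F$ and misses $x$, so at least $k$ points of $S$ lie outside $F$. Hence we can make $k$ tests unless $x$ enters $F$ first. Each success raises the dimension of $F$, so $d+1$ successes force $x\in F$.
\end{proof}

By Lemma~\ref{lem:count}, $O(jm)$ points satisfy $jm\le m_x<(j+1)m$. Summing over $j\ge1$ shows that, for all sufficiently large $\lambda$,
\begin{equation}\label{eq:sum}
\sum_{x\in V}\Big(1+\frac{\lambda m_x}{m}\Big)^de^{-\lambda m_x/m}=O\big(m\lambda^de^{-\lambda}\big).
\end{equation}

\begin{lemma}\label{lem:window}
If $pm\le\log m-\omega(1)$, then whp some point is not anchored in $\cG(n,p)$. If $pm\ge\log m+d\log\log m+\omega(1)$, then whp every point is anchored.
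\end{lemma}

\begin{proof}
Let $H$ be a hyperplane missing exactly $m$ points. These induce a copy of $\cG(m,p)$, which in the first case whp has an isolated vertex (see~\cite{Bollobas}). All neighbours of that vertex lie in $H$, so it is not anchored.

In the second case, we may assume that $pm\le2\log m$. Apply Lemma~\ref{lem:sample} with $S=V\setminus\{x\}$ and $k=m_x-1$. By \eqref{eq:sum}, the expected number of points that are not anchored is $O(m(pm)^de^{-pm})=o(1)$.
\end{proof}

Give the pairs independent uniform labels from $[0,1]$, and let $G_p$ consist of the pairs with label at most $p$. As $p$ grows, this reveals the distances in a uniformly random order. We build a reconstructible set in three rounds. The first two rounds use only $p=O(1/m)$, and produce a set that contains most of the points missed by each hyperplane.

\begin{lemma}\label{lem:seed}
There is $p_1=O(1/m)$ such that whp $G_{p_1}$ has a universally reconstructible set $U_1$ with the following property. If a hyperplane misses exactly $k$ points of $V$, then it misses at least $0.98k$ points of $U_1$.
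\end{lemma}

\begin{proof}
Greedily choose $t=\lceil m/r\rceil$ disjoint affine bases of $V$. Let $V_0$ be their union and $n_0=rt$. Put $\delta=1/(4(d+1))$, so that $\delta n_0\le t/4$, and take $\eta$ from Lemma~\ref{lem:expander}. Let $p_0=C/n_0$ for a large constant $C$, and let $p_1=2p_0$.

Expose $G_{p_0}$. By Lemma~\ref{lem:random}, whp we can delete at most $\eta n_0\le t/4$ points from $V_0$ to leave an $(n_0,p_0,\eta)$-expander on a set $W$. This set contains at least $3t/4$ of the bases, so $m(W)\ge\delta n_0$. Lemma~\ref{lem:expander} now gives a universally reconstructible set $U_0\subseteq W$ that contains at least $t/2$ of the bases. In particular, every hyperplane misses at least $t/2$ points of $U_0$.

Given $G_{p_0}$, each pair is an edge of $G_{p_1}$ independently with probability at least $p_0$. Let $U_1$ consist of $U_0$ and the points anchored to it in $G_{p_1}$. This set is universally reconstructible by Lemma~\ref{lem:anchor}. Since $p_0t/2=C/(2r)$ is large, Lemma~\ref{lem:sample} shows that each $x\notin U_0$ lies in $U_1$ with probability at least $0.99$, and these events are independent. By a Chernoff bound, a hyperplane that misses $k$ points violates the stated property with probability at most $e^{-k/300}$. By Lemma~\ref{lem:count}, the total failure probability is at most $\sum_{k\ge m}(r(k+1))^de^{-k/300}=o(1)$.
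\end{proof}

The third round adapts the final step of~\cite{GIMPS}: we show that the points still missing form an independent set. Let
\[
p_2=p_1+\frac{0.9\log m}{m}\qquad\text{and}\qquad p_3=\frac{2\log m}{m}.
\]
Call a point $x\notin U_1$ \emph{late} if it is not anchored to $U_1$ in $G_{p_2}$.

\begin{lemma}\label{lem:late}
Whp no edge of $G_{p_3}$ joins two late points.
\end{lemma}

\begin{proof}
Let $\psi_x=m^{-0.8m_x/m}$. Grouping the points as for \eqref{eq:sum} gives $\sum_x\psi_x=O(m^{0.2})$.

Expose $G_{p_1}$, and suppose that the conclusion of Lemma~\ref{lem:seed} holds. Expose also the edges of $G_{p_3}$ inside $V\setminus U_1$. The pairs between $U_1$ and its complement are now edges of $G_{p_2}$ independently, each with probability at least $0.9(\log m)/m$. By Lemma~\ref{lem:sample} with $k=\lceil0.98m_x\rceil$, a point $x\notin U_1$ is late with probability at most $\psi_x$. These events depend on disjoint sets of pairs, and so are independent.

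The conditional expected number of edges joining two late points is therefore at most $\sum_{xy\in E(G_{p_3})}\psi_x\psi_y$. The weights $\psi_x$ are not random, so the expectation of this sum is at most
\[
p_3\Big(\sum_x\psi_x\Big)^2=O(m^{-0.6}\log m)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Suppose that $x$ is not anchored. Then some hyperplane $H$ contains $N(x)$ and misses $x$. Reflecting $x$ in $H$, inside $\aff V$, gives a realisation. As $m\ge2$, there is another point off $H$, and its distance to $x$ changes. So $V$ is not reconstructible until every point is anchored.

Let $p$ be the first time at which every point is anchored. By Lemma~\ref{lem:window}, whp $p_2<p\le p_3$. By Lemmas~\ref{lem:seed} and~\ref{lem:anchor}, the set $U_2$ of points that are not late is universally reconstructible in $G_{p_2}$, and hence in $G_p$. By Lemma~\ref{lem:late}, every neighbour in $G_p$ of a late point lies in $U_2$. Each late point is anchored, and so is anchored to $U_2$. A final application of Lemma~\ref{lem:anchor} shows that $V$ is universally reconstructible in $G_p$.
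\end{proof}

Theorem~\ref{thm:threshold} follows from Theorem~\ref{thm:hitting} and Lemma~\ref{lem:window}.

\section{Reconstructing in polynomial time}\label{sec:alg}

A semidefinite program can only be solved approximately, so we first check that our arguments tolerate small errors. Suppose that $V\subset\mathbb Z^d\cap[-R,R]^d$ with $R\ge2$. We write $\Lambda$ for a quantity of the form $(nR)^{O(1)}$, which may change from line to line.

\begin{lemma}\label{lem:stable}
Let $U$ be the universally reconstructible set found in the proof of Theorem~\ref{thm:sparse}, or let $U=V$ at the hitting time of Theorem~\ref{thm:hitting}. Whp, every map $q$ with $|e_{xy}|\le\zeta\le1$ on all edges satisfies $|e_{xy}|\le\Lambda\zeta^{1/16}$ for all $x,y\in U$.
\end{lemma}

\begin{proof}
In both cases, $U$ is obtained by one application of Lemma~\ref{lem:key} followed by at most four applications of Lemma~\ref{lem:anchor}.

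In Lemma~\ref{lem:rescale} the vectors $\hat x$ are integral, so $f\ge0$, while $f(I)=O(t\log R)$. The process therefore takes $O(\log R)$ steps. Hence $L$, $L^{-1}$, $s_x$ and $1/s_x$ all have norm at most $\Lambda$, and Lemma~\ref{lem:key} bounds the errors on the initial set by $\Lambda\zeta$.

Now consider an application of Lemma~\ref{lem:anchor}, in which the errors on the current set and on the edges are at most $\theta$. By Cramer's rule, we can take each $\lambda^x$ to have at most $d+1$ non-zero entries, all at most $\Lambda$ in absolute value. Put $\bar q(x)=\sum_y\lambda^x_yq(y)$. The two uses of \eqref{eq:identity} in that proof give
\[
|q(x)-\bar q(x)|^2\le\Lambda\theta\qquad\text{and}\qquad\big|\,|\bar q(x)-\bar q(z)|^2-|x-z|^2\big|\le\Lambda\theta .
\]
As $|x-z|\le\Lambda$, the errors on the enlarged set are at most $\Lambda(\theta+\sqrt\theta)$. Four such steps give the result.
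\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $\zeta=(nR)^{-O(1)}$ so that $\zeta\le1/n$ and the bound in Lemma~\ref{lem:stable} is at most $0.1$. For a symmetric matrix $X$ indexed by $V$, write $\ell_{xy}(X)=X_{xx}+X_{yy}-2X_{xy}$. Let $\mathcal K$ be the set of positive semidefinite $X$ with trace at most $ndR^2+1$ such that $|\ell_{xy}(X)-|x-y|^2|\le\zeta$ on every edge.

This convex set is bounded. It contains the true Gram matrix $X^*$, as well as a ball of radius $\zeta/8$ about $X^*+\zeta I/4$. The ellipsoid method~\cite{GLS} therefore finds the maximum and minimum of each $\ell_{xy}$ over $\mathcal K$ to within $0.1$, in time polynomial in $n$ and $\log R$. This gives an interval that is certain to contain the integer $|x-y|^2$. If it contains no other integer, we output this one.

Every $X\in\mathcal K$ is the Gram matrix of a map $q$ as in Lemma~\ref{lem:stable}. So for $x,y\in U$ the interval has length less than $1$, and the distance is found.
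\end{proof}

\section{Point sets that are harder than generic ones}\label{sec:hard}

To prove Theorem~\ref{thm:hard}, we spread the points over many mutually orthogonal subspaces. The distances within one subspace can be matched by a sum of vectors of small support, in many ways, provided that we are given a new coordinate for each vector. A graph colouring then lets these vectors share coordinates, so that few new dimensions are needed.

Fix $K<4$ and an integer $j\ge1$ with $(j+1)\sqrt K<2j$. We take $h$ large in terms of $K$ and $j$, then $k$ large in terms of $h$, and finally let $n\to\infty$. Put $D=Kh$ and $M=h^{100}$. By Hoeffding's inequality, random vectors $u_1,\dots,u_M\in\{\pm h^{-1/2}\}^h$ satisfy
\[
|\ip{u_i}{u_l}|\le h^{-2/5}\quad(i\ne l)\qquad\text{and}\qquad\Big|\frac1M\sum_l\ip{u_i}{u_l}^2-\frac1h\Big|\le h^{-3}\quad\text{for all }i
\]
with positive probability. Fix such vectors.

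Split $n$ labels into $k$ \emph{classes} of size $N=n/k$, and split each class equally into $M$ \emph{types}. (Rounding affects none of the estimates.) Regard $\R^{hk}$ as a sum of $k$ copies of $\R^h$, one for each class. Place a point of type $i$ at a positive multiple of $u_i$ in the copy belonging to its class, giving all $n$ points different norms. This defines $V$. Let $c_{xy}=\ip xy/(|x||y|)$, which is zero for points in different classes.

Let $G\sim\cG(n,D/N)$, and let $\Gamma$ consist of the edges of $G$ inside the classes. Call $x$ \emph{irregular} if, in $\Gamma$, one of the following holds:
\begin{itemize}
\item $x$ has a neighbour of its own type;
\item $x$ has degree more than $2D$;
\item the sum of $c_{xy}^2$ over the neighbours $y$ of $x$ differs from $K$ by more than $h^{-1/20}$;
\item $x$ lies on a cycle of length at most $2j+1$.
\end{itemize}

\begin{lemma}\label{lem:irregular}
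Whp there is a set $B$ containing all irregular points such that every point outside $B$ has at most one $\Gamma$-neighbour in $B$, and every component of $\Gamma[B]$ has fewer than $s_0=\lceil\log n\rceil$ points.
\end{lemma}

\begin{proof}
We work in one class. Standard first moment estimates show that whp at most $\log\log n$ points lie on cycles of length at most $2j+1$, and every set of $s\le\sqrt n$ points spans at most $1.01s$ edges. Assume that both statements hold.

Form $B$ from the irregular points by repeatedly adding a point with at least two neighbours in the current set. Suppose that some component reaches size $s_0$. We claim that there is then a connected set $S$, of size $s\in[s_0,2Ds_0]$, with at least $0.49s$ irregular points. This is clear if the component is present from the start. Otherwise, as in~\cite{AL}, take the first component to reach size $s_0$. Its size is at most $2Ds_0$, since added points have degree at most $2D$. Each of its added points accounts for two of its edges, so at most $0.505s$ of its points were added.

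Fix a spanning tree $T$ of $\Gamma[S]$. Discard the points that lie on short cycles, meet an edge of $\Gamma[S]$ outside $T$, or have degree more than $20$ in $T$. At least $0.3s$ irregular points remain. Each of them either meets an edge of $T$ joining two points of the same type, or is \emph{exposed}. Here $x$ is exposed if its neighbours outside $S$ include one of its own type, or number more than $2D-20$, or have $|\sum_yc_{xy}^2-K|>h^{-1/20}/2$. Hence either $T$ has at least $0.05s$ edges within types, or $S$ has at least $0.2s$ exposed points.

For a fixed tree $T$, the points of $S$ are exposed independently of one another and of the edges of $T$. By Bernstein's inequality, each is exposed with probability at most $D/M+e^{-\sqrt h}\le h^{-90}$. The expected number of $s$-vertex trees in the class is at most $N(eD)^s$, and requiring a given edge to lie within a type costs a factor $1/M$. So the expected number of trees as above is at most
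\[
N(2eD)^s\big(M^{-0.05s}+h^{-18s}\big)\le2N\big(8eh^{-4}\big)^s .
\]
The sum of this over $s\ge s_0$ tends to $0$.
\end{proof}

Let $\Gamma'=\Gamma-B$, and let $S_v$ be the ball of radius $j$ about $v$ in $\Gamma'$.

\begin{lemma}\label{lem:colour}
Whp the points outside $B$ can be coloured with at most $(k-1)/3$ colours so that, whenever distinct $v$ and $v'$ have the same colour, $S_v$ and $S_{v'}$ are disjoint and no edge of $G$ joins them.
\end{lemma}

\begin{proof}
Condition on $\Gamma$. First colour greedily, with at most $(2D)^{2j+2}$ colours, so that points within distance $2j+1$ in $\Gamma'$ get different colours. The balls of any one colour are disjoint and have size at most $b=(2D)^{j+1}$. Only edges between classes can join them. So the graph recording which of these balls are joined can be coupled to lie inside $\cG(n,c/n)$, where $c=b^2Dk$. For large constant $c$, this graph has chromatic number at most $c/\log c$ whp, by a theorem of \L uczak~\cite{Luczak}. Refining each colour accordingly uses $O_h(k/\log k)$ colours in all.
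\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We construct unit vectors $Y_x\in\R^{(h+1)k}$ with $\ip{Y_x}{Y_y}=c_{xy}$ on every edge of $G$. The map $x\mapsto|x|\,Y_x$ is then a realisation, and it is injective because the norms differ. In this proof, $o(1)$ denotes a quantity that tends to $0$ uniformly as $h\to\infty$.

\emph{The first $hk$ coordinates.} For each component $X$ of $\Gamma[B]$, choose any orthogonal map $O_X$ of the corresponding copy of $\R^h$, and put $z_x=O_X(x/|x|)$ for $x\in X$. If $y\notin B$ has a $\Gamma$-neighbour $x\in B$, put $z_y=c_{xy}z_x$. Otherwise put $z_y=0$. Then $\ip{z_x}{z_y}=c_{xy}$ on all edges of $G$ outside $\Gamma'$.

On an edge of $\Gamma'$, we still have to supply $c'_{xy}=c_{xy}-\ip{z_x}{z_y}$. Since $|z_y|\le h^{-2/5}$ for $y\notin B$, we have $|c'_{xy}-c_{xy}|\le h^{-4/5}$. Hence $|c'_{xy}|=o(1)$, and at each vertex $x$ of $\Gamma'$ we have $\sum_y(c'_{xy})^2=K+o(1)$. It follows that, for $\ell\le j$, the product of the values $(c')^2$ along a path, summed over all paths of length $\ell$ from $x$ in $\Gamma'$, is $K^\ell+o(1)$. This remains true if one first edge is forbidden.

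\emph{Vectors of small support.} Let $\alpha^2=\sqrt K/(2j)$, so that $(j+1)\alpha^2=1-2\theta^2$ for some constant $\theta>0$. For $v\notin B$, define a function $f_v$ supported on $S_v$ as follows. If $x$ is at distance $\ell\le j$ from $v$, then $f_v(x)$ is $\alpha K^{-\ell/2}$ times the product of $c'$ along the path from $v$ to $x$. The graph $\Gamma'$ has no cycle of length at most $2j+1$. So, for its vertices $x$ and edges $xy$,
\begin{align*}
\sum_vf_v(x)^2&=(j+1)\alpha^2+o(1),\\
\sum_vf_v(x)f_v(y)&=\big(2j\alpha^2K^{-1/2}+o(1)\big)c'_{xy}=(1+o(1))c'_{xy}.
\end{align*}
Let $\rho_{xy}=c'_{xy}-\sum_vf_v(x)f_v(y)$ be the remaining error, and note that $\sum_y\rho_{xy}^2=o(1)$. Define $g_v(v)=\theta$ and $g_v(y)=\rho_{vy}/(2\theta)$ for the $\Gamma'$-neighbours $y$ of $v$, with $g_v=0$ elsewhere. As $\Gamma'$ has no triangles, $\sum_vg_v(x)g_v(y)=\rho_{xy}$ on its edges. Moreover, for $x\notin B$,
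\[
|z_x|^2+\sum_vf_v(x)^2+\sum_vg_v(x)^2=1-\theta^2+o(1)<1 .
\]
Let $\phi_x$ be supported at $x$, with the positive value $\phi_x(x)$ whose square brings this total up to $1$.

\emph{Sharing coordinates.} For each colour from Lemma~\ref{lem:colour}, create three coordinates: the sums of $f_v$, of $g_v$ and of $\phi_v$ over the points $v$ of that colour. Let $Y_x$ consist of $z_x$ followed by these coordinates. By the choice of colouring, functions with different centres in the same coordinate never meet at a point or across an edge of $G$. Hence the $Y_x$ are unit vectors with the required inner products. We have used at most $hk+k-1$ coordinates, so one is spare.

\emph{Distances that are not determined.} Suppose that $x,y\notin B$ have the same colour. Rotating the $\phi$-coordinate of $Y_x$ into the spare coordinate preserves all edge lengths, and changes the distance from $x$ to $y$ continuously. Suppose instead that $x$ and $y$ lie in the same class but in different components of $\Gamma[B]$. Then varying the maps $O_X$ gives their distance infinitely many values. Every set of more than $k+ks_0=O(\log n)$ points contains a pair of one of these two kinds.

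Finally, given a large $d$, take $k=\lfloor d/(h+1)\rfloor$. The edge probability is $Khk/n$, which is at least $(4-\varepsilon)d/n$ when $K$ is close to $4$ and $h$ and $d$ are large. Deleting edges only adds realisations, so the conclusion holds for all smaller $p$.
\end{proof}

\section{Open problems}\label{sec:open}

We have not found the sharp threshold for reconstructing a linear proportion of an arbitrary point set. Let $c^*_d$ be the infimum of those $c$ for which $\cG(n,c/n)$ does this whp for every $V\subset\R^d$. Our proof of Theorem~\ref{thm:sparse} bounds $c_d^*$ by a polynomial in $d$, and Theorem~\ref{thm:hard} gives $c^*_d\ge(4-o(1))d$. Is $c^*_d=O(d)$? In the plane, is $c^*_2$ equal to the generic value $c_2$?

The dimension is fixed in Theorem~\ref{thm:hitting}, and some restriction on it is necessary. For a generic set with $d\gg\log n$, every point is anchored once the average degree is about $d$, whereas rigidity needs average degree about $2d$. It would be interesting to know whether, for all point sets in all dimensions, the thresholds for anchoring and for universal reconstructibility differ by at most an absolute constant factor, provided that $m$ is large.

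Lastly, one can insist that realisations are injective. Our upper bounds are unaffected, but a point that is not anchored may then be determined because its mirror image is occupied. What is the hitting time for highly symmetric sets under this convention? The answer for $d=1$ is given in~\cite{GIMPS}.

\end{document}
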